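\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hmargin=2.5cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ques}[theorem]{Question}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Bz}{\mathbb B}
\newcommand{\Kz}{\mathbb K}
\newcommand{\Gz}{\mathbb G}
\newcommand{\id}{\mathrm{id}}
\newcommand{\env}{\mathrm{env}}
\newcommand{\bt}{\mathbin{\bar\otimes}}

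\begin{document}

\title{Actions of recurrent quantum groups extend to the C*-envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify a self-dual property of locally compact quantum groups, called recurrence, which forces every action on an arbitrary operator algebra to extend to the C*-envelope. Recurrence is necessary and sufficient for a rigid form of this statement. It holds for compact and discrete quantum groups and for locally compact groups and their duals, and it survives cocycle twisting. This generalizes a theorem of Brix, Bruce and Dor-On on coactions of discrete groups, and implies that C*-envelopes commute with reduced crossed products by recurrent quantum groups. Some hypothesis is needed: the positive quantum $ax+b$ group has an action on a unital operator algebra that does not extend.
\end{abstract}

\maketitle

\section{Introduction}
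We prove that actions of a large class of locally compact quantum groups pass from an operator algebra to its C*-envelope (Theorems~\ref{thm:A} and~\ref{thm:B}). Nothing is assumed about the operator algebra, and the quantum group need not be regular, amenable or second countable. The class is exactly the one for which completely positive extensions of actions, with coefficients in the injective envelope, are automatically multiplicative. We apply the result to crossed products (Theorem~\ref{thm:C}), and we show that it cannot hold for all locally compact quantum groups (Theorem~\ref{thm:D}).

\subsection*{Context and main result}
Completely isometric automorphisms of an operator algebra $\A$ extend to $C^*_\env(\A)$ by co-universality. This argument says nothing about coactions, which led Dor-On, Kakariadis, Katsoulis, Laca and Li to introduce an equivariant C*-envelope \cite{DKKLL}. Sehnem showed that the two envelopes agree for tensor algebras of product systems, and asked whether they always do \cite{Seh}. Brix, Bruce and Dor-On then proved that a normal coaction of a discrete group $G$ extends to $C^*_\env(\A)$ whenever $\A$ has a contractive self-adjoint approximate identity \cite[Theorem~3.5]{BBD}.

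Such a coaction is an action of the compact quantum group dual to $G$. Their theorem and the elementary fact about automorphisms are therefore two cases of one problem. Here and below, actions are reduced, completely isometric and nondegenerate (Definition~\ref{def:action}).

\begin{ques}\label{ques}
For which locally compact quantum groups does every action on an operator algebra extend to the C*-envelope?
\end{ques}

The proof in \cite{BBD} uses Katayama duality to pass to an action of $G$ by automorphisms, and then applies a theorem of Katsoulis on crossed products by discrete groups \cite{Kat}. For a general quantum group neither the action nor its dual is given by automorphisms, and C*-algebraic duality fails without regularity \cite{BSV}. Equivariant injective envelopes for compact and discrete quantum groups were studied by De Ro and Hataishi \cite{DH}; Question~\ref{ques} concerns the ordinary envelope.

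We work with an intrinsic property of a quantum group $\Gz$, which we call \emph{recurrence} (Definition~\ref{def:rec}). Informally, it says that a quantity which is bounded along all paths in $\Gz$ cannot increase by a definite amount at every step. We write $I(X)$ for the injective envelope of an operator system $X$, and ucp for unital completely positive.

\begin{thm}[Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]\label{thm:A}
The following are equivalent for a locally compact quantum group $\Gz$.
\begin{enumerate}[\upshape(i)]
\item $\Gz$ is recurrent.
\item The dual quantum group $\check\Gz$ is recurrent.
\item For each action $\alpha$ of $\Gz$ on an operator system $X$, every ucp map $C^*_\env(X)\to I(X)\bt\Bz(L^2(\Gz))$ that extends $\alpha$ is an action on the C*-algebra $C^*_\env(X)$.
\end{enumerate}
If these hold, then every action of $\Gz$ on an operator algebra $\A$ extends uniquely to an action on $C^*_\env(\A)$.
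\end{thm}

\begin{thm}[Theorem~\ref{thm:examples}]\label{thm:B}
All locally compact groups, and all locally compact quantum groups with a normal idempotent state, are recurrent. Recurrence is preserved by duality and by twisting with measurable unitary $2$-cocycles.
\end{thm}

Thus the extension theorem holds for all compact and all discrete quantum groups, for their Drinfeld doubles, and for reduced coactions of all locally compact groups. It also holds for $\widetilde{SU}_q(1,1)$ and for the non-regular quantum group $\widetilde E_q(2)$. For duals of discrete groups we obtain the theorem of \cite{BBD} without the approximate identity.

The proof runs as follows. We extend the action to a ucp map $\Phi$ on $I(X)$ and iterate it. The defects in the Schwarz inequality then telescope, so that their sum is bounded. Accumulating defects in this way is reminiscent of the construction of maximal dilations by Dritschel and McCullough \cite{DM}. Recurrence produces a limit of the iterates which annihilates the defect of $\Phi$ and is still completely isometric on $X$. By Hamana's essentiality theorem \cite{Ham79} this limit is injective on $I(X)$, so the defect was zero.

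\subsection*{An application and a counterexample}
The C*-envelope is known to commute with reduced crossed products by discrete groups \cite{Kat} and by abelian groups \cite{KR}. For a general locally compact group this was proved for hyperrigid algebras in \cite{KR21}, and by Dor-On and Thompson when there is a faithful covariant representation with the unique extension property \cite{DT}. Self-duality of recurrence gives the following quantum version.

\begin{thm}[Theorem~\ref{thm:crossed}]\label{thm:C}
If a recurrent quantum group $\Gz$ acts on an operator algebra $\A$, then $C^*_\env(\A\rtimes_r\Gz)\cong C^*_\env(\A)\rtimes_r\Gz$ canonically.
\end{thm}

Ip discovered that the quantization of the \emph{semigroup} of maps $x\mapsto ax+b$ with $a,b>0$ is a locally compact quantum group \cite{Ip}. A complete treatment is given by De Commer, Schrader, Shapiro and Voigt \cite{DSSV}. The coordinate $b$ only increases along paths in this quantum group, and we turn this into an obstruction.

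\begin{thm}[Theorem~\ref{thm:counter}]\label{thm:D}
The positive quantum $ax+b$ group has an action on a unital operator algebra $\A$ which does not extend to $C^*_\env(\A)$.
\end{thm}

Two questions are left open. We do not know whether the extension property alone, without the rigidity in Theorem~\ref{thm:A}(iii), implies recurrence. Nor do we know whether every regular quantum group is recurrent.

\section{Preliminaries}
The symbol $\otimes$ denotes spatial tensor products, $[\,\cdot\,]$ closed linear spans, and $\cM(\,\cdot\,)$ multiplier algebras. Operator systems are unital and norm-closed.

\subsection{Locally compact quantum groups}\label{ss:qg}
We follow \cite{KV00,KV03}. Let $\Gz=(M,\Delta)$ be a locally compact quantum group, with $M$ in standard form on $L=L^2(\Gz)$. Let $C=C_0(\Gz)\subseteq M$ be its reduced C*-algebra, and put $\Kz=\Kz(L)$. We have the cancellation laws
\[
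[\Delta(C)(1\otimes C)]=C\otimes C=[(1\otimes C)\Delta(C)].
\]
The multiplicative unitaries $W\in M\bt\hat M$ and $V\in\cM(\Kz\otimes C)$ satisfy
\[
\Delta(x)=W^*(1\otimes x)W=V(x\otimes1)V^*,\qquad (\Delta\otimes\id)(W)=W_{13}W_{23},
\]
and the slices $(\id\otimes\omega)(W)$, for $\omega\in\Bz(L)_*$, lie in $C$. We write $\Delta_k\colon M\to M^{\bt k}$ for the iterated comultiplication, with $\Delta_1=\id$. Invariance and faithfulness of the Haar weights \cite[\S~3]{KV03} show that for $x\in M_+$ and a normal state $\omega$,
\begin{equation}\label{eq:haar}
(\omega\otimes\id)\Delta(x)=0\ \text{ or }\ (\id\otimes\omega)\Delta(x)=0\quad\Longrightarrow\quad x=0.
\end{equation}

By the \emph{dual} of $\Gz$ we mean $\check\Gz=(\hat M,\check\Delta)$, where $\check\Delta(y)=W(y\otimes1)W^*$. This is the opposite of the Kustermans--Vaes dual. It is in standard form on $L$, and its own dual is isomorphic to $\Gz$ \cite[\S~4]{KV03}.

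For a normal state $\nu$ on $\Bz(L)$, we define a normal ucp map
\[
E_\nu\colon\Bz(L\otimes L)\to\Bz(L),\qquad E_\nu(z)=(\nu\otimes\id)(WzW^*).
\]
These maps are jointly faithful. Moreover $E_\nu\circ\Delta=\id$, and hence $E_\nu^{\otimes j}\circ\Delta_{2j}=\Delta_j$.

\subsection{Actions on operator algebras}\label{ss:actions}
For a closed subspace $X\subseteq\Bz(H)$, the Fubini product $X\bt\Bz(K)$ consists of the operators on $H\otimes K$ whose slices by $\Bz(K)_*$ lie in $X$ \cite{Ham82}. Equivalently, it consists of the bounded matrices over $X$ with respect to a basis of $K$. Applying a completely bounded map $\phi$ entrywise defines $\phi\otimes\id$, even if $\phi$ is not normal. This map is ucp or completely isometric whenever $\phi$ is, and it commutes with normal completely bounded maps on the other leg. We use the same notation for legs on the left. If $X$ is an injective operator system, so is $X\bt\Bz(K)$.

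For an operator system $X$, the injective envelope $I(X)$ is a C*-algebra in which $X$ generates $C^*_\env(X)$. It is \emph{essential}: a ucp map on $I(X)$ that is completely isometric on $X$ is completely isometric \cite{Ham79}.

\begin{definition}\label{def:action}
Let $\A$ be an operator algebra or an operator system. An \emph{action} of $\Gz$ on $\A$ is a complete isometry $\alpha\colon\A\to\A\bt\Bz(L)$, multiplicative in the first case and unital in the second, such that
\begin{enumerate}[\upshape(i)]
\item $[\alpha(\A)(1\otimes C)]=\A\otimes C=[(1\otimes C)\alpha(\A)]$;
\item $(\alpha\otimes\id)\circ\alpha=(\id\otimes\Delta)\circ\alpha$.
\end{enumerate}
\end{definition}

By (i), the range of $\alpha$ lies in $\cM(\cB\otimes C)$ for any unital C*-algebra $\cB\supseteq\A$, and products are taken there. Condition (i) also implies that the slices $(\id\otimes\omega)\alpha(a)$ span a dense subspace of $\A$. For C*-algebras, Definition~\ref{def:action} gives the usual injective continuous actions. When $\Gz$ is the dual of a locally compact group $G$, we have $C=C^*_\lambda(G)$, and an action is a nondegenerate reduced coaction of $G$. For discrete $G$ these correspond to normal coactions, with the same equivariant maps \cite[Propositions~2.3 and~2.7]{BBD}.

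\begin{remark}\label{rem:unit}
Let $\alpha$ be an action on an operator algebra $\A$. If $\A$ is unital, then $\alpha(1)=1$ by \textup{(i)}, and we set $\A^1=\A$. Otherwise $\alpha$ extends to a unital action on the unitization $\A^1$, by Meyer's theorem \cite{Mey}. A unital complete isometry extends to the operator system generated by its domain, so we obtain an action on $X=[\A^1+(\A^1)^*]$. The C*-subalgebra of $C^*_\env(X)=C^*_\env(\A^1)$ generated by $\A$ is $C^*_\env(\A)$ \cite[\S~4.3]{BLM}.
\end{remark}

\section{Extending actions to C*-envelopes}
In this section we define recurrence, show that it is self-dual, and prove Theorem~\ref{thm:A}. Put
\[
\cR=\prod_{k\ge1}\Bz(L^{\otimes k}),\qquad \Delta_\infty\colon M\to\cR,\quad \Delta_\infty(x)=(\Delta_k(x))_k .
\]
We regard a bounded sequence of operators on the spaces $H\otimes L^{\otimes k}\otimes K$ as an element of $\Bz(H)\bt\cR\bt\Bz(K)$.

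\begin{definition}\label{def:rec}
A sequence $d=(d_k)_{k\ge1}$ of positive operators $d_k\in\Bz(L^{\otimes k}\otimes L)$ is \emph{summable} if
\[
\sup_n\Big\|\sum_{k=1}^n d_k\otimes 1^{\otimes(n-k)}\Big\|<\infty .
\]
We call $\Gz$ \emph{recurrent} if for every summable $d$ there is a ucp map $\Psi\colon\cR\to\Bz(L)$ such that
\[
\Psi(\Delta_\infty(c))=c\quad(c\in C),\qquad (\Psi\otimes\id)(d)=0 .
\]
\end{definition}

One may think of $L^{\otimes k}$ as describing paths with $k$ steps, of $\Delta_k$ as reading off the endpoint, and of $d_k$ as the cost of the next step. Recurrence says that if the total cost is bounded, then any endpoint can be approached in such a way that the next step is almost free.

Passing to the dual strengthens this property, and passing to the dual again brings the stronger property back to $\Gz$.

\begin{proposition}\label{prop:dual}
Suppose $\Gz$ is recurrent. Then $\check\Gz$ is recurrent, and $\Gz$ has the following property.
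\begin{enumerate}
\item[$(*)$] Let $H$ be a Hilbert space, and let $g_k\in\Bz(H\otimes L^{\otimes k}\otimes L)\bt M$ be positive operators with
\[
\sup_n\Big\|\sum_{k=1}^n(\id\otimes\Delta_{n-k+1})(g_k)\Big\|<\infty .
\]
Then there is a ucp map $\Psi\colon\cR\to\Bz(L)$ with $\Psi\circ\Delta_\infty=\id_M$ and $(\id\otimes\Psi\otimes\id)((g_k)_k)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Property $(*)$ implies recurrence, by taking $g_k=d_k\otimes1$. By biduality it is therefore enough to prove that $\check\Gz$ has $(*)$. Let $(g_k)$ be as in $(*)$, with $\hat M$ and $\check\Delta$ in place of $M$ and $\Delta$. We do not count $H$ when numbering legs.

The unitary $Z_n=W_{n-1,n}\cdots W_{23}W_{12}$ on $L^{\otimes n}$ satisfies
\begin{equation}\label{eq:Z}
Z_n(y\otimes1^{\otimes(n-1)})Z_n^*=\check\Delta_n(y),\qquad Z_n^*(1^{\otimes(n-1)}\otimes x)Z_n=\Delta_n(x)
\end{equation}
for $y\in\hat M$ and $x\in M$. Put $d_k=Z_{k+2}^*g_kZ_{k+2}$. For $k\le n$, the first identity, applied in legs $k+2,\dots,n+2$, gives
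\[
Z_{n+2}(d_k\otimes1)Z_{n+2}^*=(\id\otimes\check\Delta_{n-k+1})(g_k).
\]
Hence the sums $\sum_{k\le n}d_k\otimes1$ are uniformly bounded. Let $\cR_2=\prod_{j\ge1}\Bz(L^{\otimes2j})$, and consider
\[
d'=(d_{2j+1})_{j\ge1}\in\Bz(H\otimes L)\bt\cR_2\bt\Bz(L\otimes L).
\]

For normal states $\rho$ on $\Bz(H\otimes L)$ and $\nu$ on $\Bz(L)$, let $\mathcal K_{\rho,\nu}$ be the set of ucp maps $\Psi'\colon\cR_2\to\Bz(L)$ such that
\[
\Psi'((\Delta_{2j}(c))_j)=c\quad(c\in C),\qquad(\rho\otimes\Psi'\otimes E_\nu)(d')=0 .
\]
This set is point-weak* compact. It is nonempty: the sequence $\big((\rho\otimes E_\nu^{\otimes(j+1)})(d_{2j+1})\big)_j$ is summable, and we can compose the map given by recurrence with $\prod_jE_\nu^{\otimes j}$. By positivity, the set associated with $(\rho+\rho')/2$ and $(\nu+\nu')/2$ is contained in $\mathcal K_{\rho,\nu}\cap\mathcal K_{\rho',\nu'}$. So some $\Psi'$ lies in all these sets, and joint faithfulness yields $(\id\otimes\Psi'\otimes\id)(d')=0$.

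By the second identity in \eqref{eq:Z}, we have $Z_{k+2}=W_{k+1,k+2}W_{k,k+1}Z_k=Z_kU_k$, where
\[
U_k=W_{k+1,k+2}\,W_{1,k+1}\,\big((\Delta_{k-1}\otimes\id)(W)\big)_{2,\dots,k+1}.
\]
Thus $Z_k^*g_kZ_k=U_kd_kU_k^*$. As the slices of $W$ lie in $C$, the map $\id\otimes\Psi'\otimes\id$ sends the unitary $(U_{2j+1})_j$ to the unitary $W_{34}W_{13}W_{23}$. The former is therefore in its multiplicative domain, and so
\[
(\id\otimes\Psi'\otimes\id)\big((Z_{2j+1}^*g_{2j+1}Z_{2j+1})_j\big)=0 .
\]
Choose a state $\chi$ on $\Bz(L)$, and define $\Psi\colon\cR\to\Bz(L)$ by
\[
\Psi(z)=(\id\otimes\chi\circ\Psi')\big((Z_{2j+1}^*z_{2j+1}Z_{2j+1})_j\big).
\]
Then $\id\otimes\Psi\otimes\id$ annihilates $(g_k)_k$, and $\Psi\circ\check\Delta_\infty=\id_{\hat M}$ by \eqref{eq:Z}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}[\upshape(i)]
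\item $\Gz$ is recurrent.
\item $\check\Gz$ is recurrent.
\item If $\alpha$ is an action of $\Gz$ on an operator system $X$, then every ucp extension $\Phi\colon C^*_\env(X)\to I(X)\bt\Bz(L)$ of $\alpha$ is an action on the C*-algebra $C^*_\env(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:dual} and biduality show that (i) and (ii) are equivalent.

(i)$\Rightarrow$(iii). Represent $I=I(X)$ as a unital C*-subalgebra of $\Bz(H)$, and let $\cB=C^*_\env(X)\subseteq I$. By injectivity, extend $\Phi$ to a ucp map $I\to I\bt\Bz(L)$. Define ucp maps $\Phi_k\colon I\to I\bt\Bz(L^{\otimes k})$ by
\[
\Phi_1=\Phi,\qquad\Phi_{k+1}=(\Phi_k\otimes\id)\circ\Phi .
\]
On $X$ we have $\Phi_k=(\id\otimes\Delta_k)\circ\alpha$.

Fix $x\in X$, let $h=\alpha(x)^*\alpha(x)\in\cM(\cB\otimes C)\subseteq\cB\bt\Bz(L)$, and put
\[
g=(\Phi\otimes\id)(h)-(\id\otimes\Delta)(h)\in I\bt\Bz(L\otimes L).
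\]
Since $(\Phi\otimes\id)\alpha(x)=(\id\otimes\Delta)\alpha(x)$, the Schwarz inequality for $\Phi\otimes\id$ on $\cM(\cB\otimes C)$ gives $g\ge0$. We claim that $g=0$.

Set $h_k=(\Phi_k\otimes\id)(h)$ and
\[
g_k=(\Phi_k\otimes\id)(g)=h_{k+1}-(\id\otimes\Delta)(h_k).
\]
These operators are positive and have their last leg in $M$, and
\[
\sum_{k=1}^n(\id\otimes\Delta_{n-k+1})(g_k)=h_{n+1}-(\id\otimes\Delta_{n+1})(h_1)\le\|x\|^2 .
\]
Let $\Psi$ be given by $(*)$, and define a ucp map
\[
\phi\colon I\to\Bz(H\otimes L),\qquad\phi(b)=(\id\otimes\Psi)\big((\Phi_k(b))_k\big).
\]
On $X$ we have $\phi=(\id\otimes\Psi\circ\Delta_\infty)\circ\alpha=\alpha$. By essentiality, $\phi$ is completely isometric on $I$. But $(\phi\otimes\id)(g)=(\id\otimes\Psi\otimes\id)((g_k)_k)=0$, which proves the claim.

Take a Stinespring dilation $\Phi(b)=v^*\pi(b)v$ of $\Phi|_\cB$, and put $\partial(b)=\pi(b)v-v\Phi(b)$. Since $\pi\otimes\id$ is a $*$-homomorphism on $\cM(\cB\otimes C)$, we have
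\[
\big((\partial\otimes\id)\alpha(x)\big)^*\big((\partial\otimes\id)\alpha(x)\big)=g=0 .
\]
So $\partial$ vanishes on all slices of $\alpha(X)$, and hence on $X$. It follows that $\Phi(x_1\cdots x_n)=\alpha(x_1)\cdots\alpha(x_n)$ for $x_i\in X$. Thus $\Phi|_\cB$ is a $*$-homomorphism into $\cM(\cB\otimes C)$, and it is injective by essentiality. The conditions of Definition~\ref{def:action} pass from $X$ to products of elements of $X$, so $\Phi|_\cB$ is an action.

(iii)$\Rightarrow$(i). Let $d$ be summable. Let $K=\ell^2(\{0,1,\dots\})$, with matrix units $e_{ij}$, and let $\cN=\Bz(K)\bt\cR=\prod_n\Bz(K\otimes L^{\otimes n})$. Define
\[
y_n=\sum_{k=1}^{n-2}e_{k0}\otimes d_k^{1/2}\otimes1^{\otimes(n-k-1)},\qquad\text{so that}\qquad y_n^*y_n=e_{00}\otimes\sum_{k=1}^{n-2}d_k\otimes1 .
\]
Then $y=(y_n)_n$ belongs to $\cN$, and each $y_n$ acts trivially on the last leg. Consider the operator system
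\[
X=\operatorname{span}\{1,\ e_{00}\otimes1,\ y,\ y^*\}+e_{00}\otimes\Delta_\infty(C)\subseteq\cN .
\]
Applying $\Delta$ to the last leg of each coordinate defines a unital complete isometry $\alpha$ on $X$. It sends each of the four listed elements $x$ to $x\otimes1$, and it is a copy of $\Delta$ on $e_{00}\otimes\Delta_\infty(C)$. Hence $\alpha$ is an action.

Let $P_n=e_{00}+\sum_{k=1}^{n-2}e_{kk}$ and $Q_n(T)=P_nTP_n+(1-P_n)T(1-P_n)$. For a normal state $\nu$ on $\Bz(L)$, define a ucp map
\[
\Theta\colon\cN\to\cN\bt\Bz(L),\qquad\Theta(z)_n=(Q_n\otimes\id_{\Bz(L^{\otimes n})}\otimes E_\nu)(z_{n+2}).
\]
Then $\Theta|_X=\alpha$. Keeping only the terms with $k\le n-2$ or $k=n$ in $y_{n+2}^*y_{n+2}$, we also get
\begin{equation}\label{eq:gain}
\Theta(y^*y)\ge y^*y\otimes1+e_{00}\otimes r_\nu,\qquad r_\nu=(\id\otimes E_\nu)(d\otimes1)\in\cR\bt\Bz(L).
\end{equation}

As $\cN$ and $I=I(X)$ are injective, there are ucp maps $\iota\colon I\to\cN$ and $\kappa\colon\cN\to I$ which fix $X$. Let $b$ be the product of $y^*$ and $y$ in $I$. The Schwarz inequality gives $\iota(b)\ge y^*y$ and $\kappa(y^*y)\ge b$. The map $\Phi=(\kappa\otimes\id)\circ\Theta\circ\iota$ extends $\alpha$, so by (iii) and \eqref{eq:gain},
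\[
b\otimes1=\Phi(b)\ge b\otimes1+(\kappa\otimes\id)(e_{00}\otimes r_\nu).
\]
Therefore $(\kappa\otimes\id)(e_{00}\otimes r_\nu)=0$ for every $\nu$.

For $z\in\cR$, let $\Psi(z)\in\Bz(L)$ be the $(0,0)$ entry of the first coordinate of $\iota(\kappa(e_{00}\otimes z))$. Since $\iota\circ\kappa$ fixes $X$, the map $\Psi$ is ucp and $\Psi(\Delta_\infty(c))=c$ for $c\in C$. Moreover,
\[
(\id\otimes E_\nu)\big((\Psi\otimes\id)(d)\otimes1\big)=(\Psi\otimes\id)(r_\nu)=0
\]
for every $\nu$. Joint faithfulness gives $(\Psi\otimes\id)(d)=0$.
\end{proof}

\begin{corollary}\label{cor:main}
Let $\Gz$ be recurrent, and let $\A$ be an operator algebra or an operator system. Every action of $\Gz$ on $\A$ extends uniquely to an action on the C*-algebra $C^*_\env(\A)$.
\end{corollary}

\begin{proof}
For an operator system $X$, a ucp extension as in Theorem~\ref{thm:main}(iii) exists because $I(X)\bt\Bz(L)$ is injective. For an operator algebra, apply this to the operator system of Remark~\ref{rem:unit}, and restrict to the C*-algebra generated by $\A$. The restriction is an action because condition (i) of Definition~\ref{def:action} passes to adjoints and products. Uniqueness holds because $\A$ generates its envelope.
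\end{proof}

\section{Recurrent quantum groups}
This section proves Theorem~\ref{thm:B}. We treat idempotent states in \S~\ref{ss:idem}, locally compact groups in \S~\ref{ss:groups}, and cocycle twists in \S~\ref{ss:twist}. The first two cases use a criterion in terms of states.

\begin{lemma}\label{lem:states}
Suppose that for every summable $d$ there is a family of states $\Omega$ on $\cR$ such that the functionals $\Omega\circ\Delta_\infty|_C$ form a faithful family of states on $C$, and
\begin{equation}\label{eq:states}
\Omega\big(\Delta_\infty(c)^*\,(\id\otimes\omega_\eta)(d)\,\Delta_\infty(c)\big)=0\qquad(c\in C,\ \eta\in L).
\end{equation}
Here $\omega_\eta$ is the vector functional of $\eta$. Then $\Gz$ is recurrent.
\end{lemma}

\begin{proof}
Compress the GNS representation of each $\Omega$ to $[\Delta_\infty(C)\xi_\Omega]$, and take the direct sum. This gives a ucp map $\Psi_0\colon\cR\to\Bz(H_0)$ which annihilates all slices of $d$, and for which $\Psi_0\circ\Delta_\infty$ is a faithful nondegenerate representation of $C$. By Arveson's extension theorem, the inverse of this representation extends to a ucp map $\Bz(H_0)\to\Bz(L)$. Its composition with $\Psi_0$ is the required map.
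\end{proof}

\subsection{Normal idempotent states}\label{ss:idem}
A normal state $\omega$ on $M$ is \emph{idempotent} if $(\omega\otimes\omega)\circ\Delta=\omega$. Examples are the Haar state of a compact quantum group, the counit of a discrete quantum group and, more generally, the Haar state of a compact open quantum subgroup. The last case includes the Drinfeld double of any compact quantum group.

\begin{proposition}\label{prop:idem}
If $\Gz$ has a normal idempotent state $\omega$, then $\Gz$ is recurrent.
\end{proposition}

\begin{proof}
Let $d$ be summable. Embed the first leg of $M^{\bt m}$ in $\cR$ by $\Delta_\infty$. For a state $\Omega$ on $\cR$ and $z\in M\bt M$, put
\[
D_\Omega(z)=(\Omega\otimes\id)(z^*dz)\in\Bz(L).
\]
Fix a normal state $\nu$ on $\Bz(L)$. Let $\cS$ be the nonempty convex set of normal states $\mu$ on $\Bz(L\otimes L)$ with $\mu\circ\Delta=\omega$. We first show that for each $\mu\in\cS$ there is a state $\Omega$ with
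\begin{equation}\label{eq:idem}
\Omega\circ\Delta_\infty=(\nu\otimes\omega)\circ\Delta,\qquad\mu\big(D_\Omega(\Delta(c))\otimes1\big)=0\quad(c\in C).
\end{equation}

Regard $\Omega_j=\nu\otimes\mu^{\otimes j}$ as a state on $\cR$ through the coordinate $2j+1$, and let $\Omega$ be a weak* cluster point as $j\to\infty$. Idempotence gives $\mu^{\otimes j}\circ\Delta_{2j}=\omega$ for $j\ge1$, which proves the first identity. Now apply the functional $\Omega_n(\Delta_{2n+1}(c)^*\,\cdot\,\Delta_{2n+1}(c))$ to $\sum_{j=1}^{n-2}d_{2j+1}\otimes1$. Again by idempotence, the $j$-th term equals
\[
(\Omega_j\otimes\mu\otimes\omega)\big(\Delta_{2j+4}(c)^*(d_{2j+1}\otimes1\otimes1)\Delta_{2j+4}(c)\big),
\]
which does not depend on $n$. By summability these terms tend to zero. Thus the seminorm
\[
z\mapsto(\Omega\otimes\mu\otimes\omega)\big(z^*(d\otimes1\otimes1)z\big)^{1/2}
\]
on $M^{\bt4}$ vanishes on $(\Delta\otimes\Delta)\Delta(C)$. Its null space is norm-closed and invariant under left multiplication by $1\otimes1\otimes\Delta(C)$. By cancellation it contains $\Delta(c)\otimes\Delta(c')$ for all $c,c'\in C$. Letting $c'$ run through an approximate identity completes the proof of \eqref{eq:idem}.

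The states satisfying \eqref{eq:idem} form a compact set, and the set for $(\mu+\mu')/2$ is contained in those for $\mu$ and $\mu'$. So a single $\Omega$ works for all $\mu\in\cS$. Since $\cS$ is invariant under conjugation by unitaries in $\Delta(M)'$, the supremum of the supports of its members is $\Delta(p)$ for a nonzero projection $p\in M$. Hence $(D_\Omega(\Delta(c))\otimes1)\Delta(p)=0$. For $\xi$ in the range of $D_\Omega(\Delta(c))$ we get $(\omega_\xi\otimes\id)\Delta(p)=0$, so $\xi=0$ by \eqref{eq:haar}.

We have shown that $D_\Omega$ vanishes on $\Delta(C)$. Its zero set is a norm-closed subspace, invariant under right multiplication by $1\otimes C$, so it contains $C\otimes C$. This gives \eqref{eq:states}. By \eqref{eq:haar}, the states $(\nu\otimes\omega)\circ\Delta$ form a faithful family as $\nu$ varies, and Lemma~\ref{lem:states} applies.
\end{proof}

\subsection{Locally compact groups}\label{ss:groups}
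Let $G$ be a locally compact group, and write $|\cdot|$ for left Haar measure. Here $L=L^2(G)$, and
\[
\Delta_k(f)(t_1,\dots,t_k)=f(t_1\cdots t_k),\qquad W^*(\eta\otimes\xi)(s,t)=\eta(s)\xi(st).
\]
We need random paths that stay near the identity, although many of their steps can be varied individually. We build them by placing small independent increments on a binary tree, as for a branching random walk. For a compactly supported $\xi\in L^2(G^n)$ and $1\le j<n$, let $\xi_j\in L^2(G^{n-1})$ be the integral of $\xi$ over the variable $t_{j+1}$.

\begin{lemma}\label{lem:tree}
Let $U$ be a relatively compact open neighbourhood of $e$, and let $R>0$. There are $n$ and a unit vector $\xi\in L^2(G^n)$, vanishing unless $t_1\cdots t_i\in U$ for all $i\le n$, such that $\sum_{j=1}^{n-1}\|\xi_j\|^2\ge R$.
\end{lemma}

\begin{proof}
By the Gleason--Yamabe theorem \cite{Tao}, there are an open subgroup $G'$ and a compact normal subgroup $N$ of $G'$, contained in $U$, such that $G'/N$ is a Lie group. Let $m\ge0$ be its dimension. Fix a left-invariant Riemannian metric on $G'/N$, and let $D(r)\subseteq G'$ be the preimage of the open ball of radius $r$ about the identity. Then
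\[
D(r)D(r')\subseteq D(r+r'),\qquad |D(r)|=c_0r^m(1+O(r))\quad(r\to0)
\]
for some $c_0>0$. Choose $r_0>0$ such that $D(r_0)\subseteq U$, and such that $s^{-1}D(r)s\subseteq D(2r)$ for all $s\in D(r_0)$ and $r>0$. The latter is possible by continuity of the adjoint representation.

For a large integer $h$, put $n=2^h$, $Q=D(h^{-2})$ and $P=D(h^{-4})$, so that $Q^{h+1}\subseteq D(r_0)$. We use the coordinates $s_i=t_1\cdots t_{i+1}$, for $0\le i<n$. For $i\ge1$, let $i'$ be obtained from $i$ by replacing the last $1$ in its binary expansion with $0$. Set
\[
q_0=s_0,\qquad q_i=s_{i'}^{-1}s_i\quad(i\ge1).
\]
Both changes of variables preserve the product Haar measure. Let $S$ be the set on which every $q_i$ lies in $Q$, and let $\xi=|S|^{-1/2}1_S$. On $S$ we have $s_i\in Q^{h+1}\subseteq U$, as required.

Fix $1\le j<n$ and $g\in P$. Replacing $t_{j+1}=s_{j-1}^{-1}s_j$ by $s_{j-1}^{-1}gs_j$ replaces $s_i$ by $gs_i$ for all $i\ge j$. This changes $q_i$ only if $i'<j\le i$. There are at most $h$ such indices $i$, since there is at most one for each value $1,2,\dots,2^{h-1}$ of $i-i'$. For these indices, $q_i$ is multiplied on the left by $s_{i'}^{-1}gs_{i'}\in D(2h^{-4})$. So a point of $S$ remains in $S$ provided that each of these $q_i$ lies in $D(h^{-2}-2h^{-4})$. The proportion of $S$ on which this fails is at most
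\[
h\Big(1-\frac{|D(h^{-2}-2h^{-4})|}{|D(h^{-2})|}\Big)=O(h^{-1}),
\]
which is less than $1/2$ for large $h$.

Now $\|\xi_j\|^2$ is the average, over the points of $S$, of the measure of the set of replacements for $t_{j+1}$ that keep the point in $S$. The substitution $g\mapsto s_{j-1}^{-1}gs_j$ scales Haar measure by a factor which is at least some $c_1>0$ depending only on $U$. Hence $\|\xi_j\|^2\ge c_1|P|/2$. Finally, $(2^h-1)|D(h^{-4})|\to\infty$ as $h\to\infty$.
\end{proof}

\begin{proposition}\label{prop:groups}
Every locally compact group $G$ is recurrent.
\end{proposition}

\begin{proof}
Let $d$ be summable, scaled so that its partial sums are at most $1$. Fix a relatively compact open neighbourhood $U$ of $e$ and unit vectors $\eta_1,\dots,\eta_r\in C_c(G)$, and put $\nu=\frac1r\sum_i\omega_{\eta_i}$. Choose a compact set $K$ containing every $(\operatorname{supp}\eta_i)^{-1}U^{-1}U$. Given $R>0$, take $n$ and $\xi$ from Lemma~\ref{lem:tree}. Then
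\begin{equation}\label{eq:sum}
\sum_{j=1}^{n-1}\omega_\xi\big(E_\nu^{\otimes n}(d_{2j}\otimes1)\big)\le1 .
\end{equation}

Put $d_j'=(E_\nu^{\otimes j}\otimes\id)(d_{2j})$. The $j$-th term of \eqref{eq:sum} is $\frac1r\sum_i\omega_{\zeta_i}(d_j'\otimes1)$, where
\[
\zeta_i(u,s,t,v)=\eta_i(s)\,\xi(u,st,v)\qquad(u\in G^j,\ s,t\in G,\ v\in G^{n-j-1}),
\]
and $d_j'$ acts in the variables $(u,s)$. The function $\zeta_i$ vanishes unless $t\in K$, and left invariance gives
\[
\int_K\zeta_i(u,s,t,v)\,dt=\eta_i(s)\,\xi_j(u,v).
\]
The rank-one projection onto $1_K$ in the variable $t$ commutes with $d_j'\otimes1$. Inserting it shows that, when $\xi_j\ne0$, the $j$-th term of \eqref{eq:sum} is at least
\[
|K|^{-1}\|\xi_j\|^2\,(\Omega_j\otimes\nu)(d_{2j}),\qquad\text{where }\ \Omega_j(z)=\|\xi_j\|^{-2}\omega_{\xi_j}\big(E_\nu^{\otimes j}(z)\otimes1\big).
\]
Here $\Omega_j$ is a state on $\Bz(L^{\otimes2j})$, and $\Omega_j\circ\Delta_{2j}$ is a probability measure concentrated on $U$. For some $j$ we therefore have $(\Omega_j\otimes\omega_{\eta_i})(d_{2j})\le r|K|/R$ for all $i$.

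The set $K$ does not depend on $R$, so this bound can be made arbitrarily small. Let $U$ shrink and let the finite set $\{\eta_i\}$ grow. A weak* cluster point of the resulting states is a state $\Omega$ on $\cR$ which annihilates $(\id\otimes\omega_\eta)(d)$ for all $\eta\in L$, and for which $\Omega\circ\Delta_\infty$ is evaluation at $e$ on $C_0(G)$. As $\Delta_\infty(C_0(G))$ lies in the multiplicative domain of $\Omega$, condition \eqref{eq:states} holds.

For $g\in G$, apply this to the summable sequence $((\lambda_g^*\otimes1)d_k(\lambda_g\otimes1))_k$, and compose the resulting state with the same conjugation. We obtain a state which satisfies \eqref{eq:states} for $d$ and restricts to evaluation at $g$. Lemma~\ref{lem:states} finishes the proof.
\end{proof}

\subsection{Cocycle twists}\label{ss:twist}
A \emph{unitary $2$-cocycle} is a unitary $F\in M\bt M$ such that
\[
(F\otimes1)(\Delta\otimes\id)(F)=(1\otimes F)(\id\otimes\Delta)(F).
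\]
By a theorem of De Commer \cite{DC11a}, $\Gz_F=(M,F\Delta(\cdot)F^*)$ is again a locally compact quantum group.

\begin{proposition}\label{prop:twist}
If $\Gz$ is recurrent, then so is $\Gz_F$.
\end{proposition}

\begin{proof}
Put $F_1=1$ and $F_{n+1}=(F_n\otimes1)(\Delta_n\otimes\id)(F)$. The iterated comultiplications of $\Gz_F$ are $F_n\Delta_n(\cdot)F_n^*$, and induction on $n$ using the cocycle identity gives
\begin{equation}\label{eq:cocycle}
F_{m+n}=(F_m\otimes F_n)(\Delta_m\otimes\Delta_n)(F).
\end{equation}
Let $d$ be summable, and put $g_k=F_{k+2}^*(d_k\otimes1)F_{k+2}$. By \eqref{eq:cocycle},
\[
(\id\otimes\Delta_{n-k+1})(g_k)=F_{n+2}^*(d_k\otimes1^{\otimes(n-k+1)})F_{n+2}\qquad(k\le n).
\]
So $(*)$ applies to $(g_k)$ and provides a map $\Psi$. Again by \eqref{eq:cocycle}, we have $F_{k+2}=(F_k\otimes1\otimes1)(\Delta_k\otimes\id\otimes\id)(F_3)$. The map $\Psi\otimes\id$ sends the unitary $(\Delta_\infty\otimes\id\otimes\id)(F_3)$ to $F_3$, so this unitary is in its multiplicative domain. It follows that $z\mapsto\Psi((F_k^*z_kF_k)_k)$ satisfies Definition~\ref{def:rec} for $\Gz_F$ and $d$.
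\end{proof}

Propositions~\ref{prop:dual}, \ref{prop:idem}, \ref{prop:groups} and~\ref{prop:twist} together give the following.

\begin{theorem}\label{thm:examples}
The class of recurrent quantum groups contains all locally compact groups and all locally compact quantum groups with a normal idempotent state. It is closed under duality and under twisting by unitary $2$-cocycles.
\end{theorem}

For $0<q<1$, the quantum groups $\widetilde E_q(2)$ and $\widetilde{SU}_q(1,1)$ are cocycle twists of $SU_q(2)$; see \cite{DC12} and the introduction of \cite{DC11b}. Hence they and their duals are recurrent.

\section{C*-envelopes of crossed products}
We recall reduced crossed products from \cite{BS,BSV}. In this section we use the isomorphic copy of $\check\Gz$ whose C*-algebra is $\check C=[(\id\otimes\omega)(V):\omega\in\Bz(L)_*]$ and whose comultiplication is $y\mapsto V^*(1\otimes y)V$ \cite[\S~4]{KV03}. We have $V\in\cM(\check C\otimes C)$. For an action $\alpha$ on a C*-algebra $\cB$, the reduced crossed product and the dual action of $\check\Gz$ are
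\[
\cB\rtimes_r\Gz=[\alpha(\cB)(1\otimes\check C)]\subseteq\cM(\cB\otimes\Kz),\qquad\check\alpha(z)=V_{23}^*(\alpha\otimes\id)(z)V_{23}.
\]
The dual action fixes $\alpha(\cB)$, and it is the comultiplication on $1\otimes\check C$.

For an action on an operator algebra, we set $\A\rtimes_r\Gz=[\alpha(\A)(1\otimes\check C)]$. Slicing the last leg of $V_{23}\alpha(a)_{12}=(\alpha\otimes\id)(\alpha(a))V_{23}$ and using Definition~\ref{def:action}(i), we find that
\begin{equation}\label{eq:commute}
[(1\otimes\check C)\alpha(\A)]=[\alpha(\A)(1\otimes\check C)].
\end{equation}
In particular, $\A\rtimes_r\Gz$ is an operator algebra.

\begin{theorem}\label{thm:crossed}
Let $\alpha$ be an action of a recurrent quantum group $\Gz$ on an operator algebra $\A$. Then $C^*_\env(\A)\rtimes_r\Gz$, with its canonical copy of $\A\rtimes_r\Gz$, is the C*-envelope of $\A\rtimes_r\Gz$.
\end{theorem}

\begin{proof}
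Extend $\alpha$ to $\cB=C^*_\env(\A)$ by Corollary~\ref{cor:main}. By \eqref{eq:commute}, $\A\rtimes_r\Gz$ generates $\cB\rtimes_r\Gz$. Let $q$ be the canonical surjection of $\cB\rtimes_r\Gz$ onto $\mathcal E=C^*_\env(\A\rtimes_r\Gz)$, extended to multipliers.

The nondegenerate $*$-homomorphism $\pi=q\circ\alpha\colon\cB\to\cM(\mathcal E)$ is completely isometric on $\A$. Indeed, if $a$ is a matrix over $\A$ and $(y_i)$ is a contractive approximate identity of $\check C$, then
\[
\|a\|=\sup_i\|\alpha(a)(1\otimes y_i)\|=\sup_i\|\pi(a)q(1\otimes y_i)\|\le\|\pi(a)\|.
\]
Since $\cB$ is the C*-envelope of $\A$, it follows that $\pi$ is injective.

By cancellation for $\check C$, the dual action restricts to an action on $\A\rtimes_r\Gz$. As $\check\Gz$ is recurrent, this restriction extends to an action $\beta$ on $\mathcal E$. We have $\beta\circ q=(q\otimes\id)\circ\check\alpha$, because this holds on generators. If $q(z)=0$, then $(q\otimes\id)\check\alpha(z)=0$, and so
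\[
(\pi\otimes\id)(z)=(q\otimes\id)\big(V_{23}\check\alpha(z)V_{23}^*\big)=0
\]
in $\cM(\mathcal E\otimes\Kz)$. Hence $z=0$, and $q$ is an isomorphism.
\end{proof}

\section{The positive quantum \texorpdfstring{$ax+b$}{ax+b} group}
We use the following facts from \cite{Ip,DSSV}. For $\hbar\ne0$ there is a locally compact quantum group whose von Neumann algebra $M\cong\Bz(L^2(\mathbb R))$ is generated by nonsingular positive self-adjoint operators $a$ and $b$ with
\[
a^{it}b^{is}=e^{2\pi i\hbar st}\,b^{is}a^{it},\qquad\Delta(a)=a\otimes a,\qquad\Delta(b)=(b\otimes1)\boxplus(a\otimes b).
\]
Here $\boxplus$ is the form sum, and our comultiplication is the opposite of the one in \cite{Ip}. By the formula for form sums of skew-commuting operators in \cite[\S~1.3]{DSSV}, there are a positive self-adjoint operator $p$ and a continuous function $F_\hbar\colon[0,\infty)\to\mathbb T$, the quantum exponential, such that
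\begin{equation}\label{eq:qexp}
\Delta(b)=F_\hbar(p\otimes b)^*(b\otimes1)F_\hbar(p\otimes b),\qquad F_\hbar(0)=1 .
\end{equation}
From now on $\Gz$ denotes this quantum group.

\begin{lemma}\label{lem:axb}
\begin{enumerate}[\upshape(i)]
\item There is a state $\epsilon$ on $M$ with $(\id\otimes\epsilon)\circ\Delta=\id_M$.
\item There is $f\in\cM(C)$ such that $1\le f\le2$, $\Delta(f)\ge f\otimes1$ and $\Delta(f)\ne f\otimes1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose unit vectors $\xi_n$ in the spectral subspace of $\log a$ for $[-1/n,1/n]$. The unitaries $a^{it}$ preserve these subspaces and rescale $b$. So we may arrange that the spectral measures of $b$ at $\xi_n$ converge weakly to the point mass at $0$. Let $\epsilon$ be a weak* cluster point of $(\omega_{\xi_n})$, and put $\gamma=(\id\otimes\epsilon)\circ\Delta$.

For every vector $\eta$ we have $\|F_\hbar(p\otimes b)(\eta\otimes\xi_n)-\eta\otimes\xi_n\|\to0$. By \eqref{eq:qexp}, $\gamma$ therefore fixes $u(\log b)$ for every $u\in C_0(\mathbb R)$. It also fixes $u(\log a)$, since $u$ is uniformly continuous. These elements lie in the multiplicative domain of $\gamma$, and the C*-algebra they generate contains the compact operators on $L^2(\mathbb R)$. Thus $k\gamma(x)k'=\gamma(kxk')=kxk'$ for compact $k,k'$ and $x\in M$. Hence $\gamma=\id_M$.

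(ii) As forms, $\Delta(b)\ge b\otimes1$, and the two are different. So for $f_0=2-(1+b)^{-1}$, the operator $z=\Delta(f_0)-f_0\otimes1$ is positive and nonzero. Choose a normal state $\omega$ on $\Bz(L)$ with $(\omega\otimes\id\otimes\id)(\Delta\otimes\id)(z)\ne0$, and put
\[
f=(\omega\otimes\id)\Delta(f_0)=(\omega\otimes\id)\big(V(f_0\otimes1)V^*\big).
\]
Then $1\le f\le2$, and $f\in\cM(C)$ because $V\in\cM(\Kz\otimes C)$. By coassociativity, $\Delta(f)-f\otimes1=(\omega\otimes\id\otimes\id)(\Delta\otimes\id)(z)$.
\end{proof}

\begin{theorem}\label{thm:counter}
There is an action of the positive quantum $ax+b$ group on a unital operator algebra which does not extend to an action on the C*-envelope. In particular, this quantum group is not recurrent.
\end{theorem}

\begin{proof}
Take $f$ from Lemma~\ref{lem:axb}, and put $y=f^{1/2}$ and $T=\Delta(y)^{-1}(y\otimes1)$. Then $TT^*\le1$ and $TT^*\ne1$. Define
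\[
\A=\left\{\begin{pmatrix}c&x\\0&0\end{pmatrix}:c,x\in C\right\}\subseteq M_2(C),\qquad
\alpha\begin{pmatrix}c&x\\0&0\end{pmatrix}=\begin{pmatrix}\Delta(c)&\Delta(x)T\\0&0\end{pmatrix}.
\]
The map $\alpha$ is multiplicative. It is completely contractive, being the entrywise comultiplication $\alpha_0$ followed by right multiplication by $\operatorname{diag}(1,T)$. Since
\[
(\id\otimes\epsilon)(\Delta(x)T)=(\id\otimes\epsilon)\big(\Delta(xy^{-1})\big)\,y=x,
\]
the complete contraction $\id\otimes\epsilon$ is a left inverse of $\alpha$. So $\alpha$ is completely isometric. Right multiplication by $\operatorname{diag}(1,y)$ is a linear complete isomorphism $\rho$ of $\A$, and $\alpha=(\rho\otimes\id)\circ\alpha_0\circ\rho^{-1}$. Thus $\alpha$ inherits conditions (i) and (ii) of Definition~\ref{def:action} from $\alpha_0$, and is an action.

The algebra $\A$ generates $M_2(C)$, and every nonzero ideal of $M_2(C)$ meets $\A$ nontrivially. Hence $C^*_\env(\A)=M_2(C)$. In this C*-algebra we have $(xe_{12})(xe_{12})^*=xx^*e_{11}$ for all $x\in C$. A $*$-homomorphism extending $\alpha$ would therefore give
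\[
\Delta(x)TT^*\Delta(x)^*=\Delta(x)\Delta(x)^*\qquad(x\in C).
\]
Letting $x$ run through an approximate identity, we would get $TT^*=1$, a contradiction. By Remark~\ref{rem:unit}, $\alpha$ extends to an action on $\A^1$, and this action does not extend to $C^*_\env(\A^1)\supseteq C^*_\env(\A)$.
\end{proof}

\end{document}
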